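# Daganzo's Formula for Capacitated Vehicle Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the second-order behavior of the optimal cost of serving $n$ random customers in $\mathbf R^d$, $d\ge2$, from one depot with vehicles of capacity $k$. If $k\to\infty$ and $k=o(n^{1/d})$, then the optimal cost minus the radial cost, divided by $n^{1-1/d}$, converges almost surely to $\gamma_d\int f^{1-1/d}$. Here $f$ is the customer density, on which no smoothness is imposed. The constant $\gamma_d$ depends only on the dimension and is given by a variational formula. This proves that the approximation proposed by Daganzo in 1984 has the asymptotically correct form. We also show that $\gamma_d$ is positive and strictly smaller than the travelling salesman constant, and that $\gamma_2$ is smaller than Daganzo's coefficient $0.57$.

**Key words.** Vehicle routing, continuous approximation, subadditive Euclidean functionals, Poissonization, Kantorovich duality.

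**AMS Subject Classification.** 60D05, 90B06, 90C27.

## 1. Introduction

Let $\mathcal X_n\equiv\{X_1,\dots,X_n\}$ be i.i.d. customer locations in $\mathbf R^d$, $d\ge2$, and place a depot at the origin. A *route* leaves the depot, visits at most $k$ customers, and returns. For a finite set $A$, let $L_k(A)$ be the least total length of a family of routes that serves all of $A$. Repeated points count as distinct customers.

A route is at least twice as long as the distance to its farthest customer. Hence $L_k(A)$ is at least the *radial cost* $\frac2k\sum_{x\in A}|x|$. This paper studies the *excess*
$$
\Delta_k(A)\equiv L_k(A)-\frac2k\sum_{x\in A}|x|. \tag{1.1}
$$
When $k=o(n^{1/d})$, the radial cost is the leading term of $L_k(\mathcal X_n)$. It does not depend on the routes, so all gains from optimization lie in the excess.

For uniform customers in a planar region of area $a$, at mean distance $\bar r$ from the depot, Daganzo (1984) proposed the approximation
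$$
L_k\approx\frac{2n\bar r}{k}+0.57\sqrt{na}. \tag{1.2}
$$
It is intended for routes with many stops and for $n$ large relative to $k^2$, and it has become a standard tool in logistics. Its derivation is an approximate evaluation of one routing strategy. This leaves open whether the *optimal* excess obeys a law of this form when $1\ll k\ll\sqrt n$, and whether the coefficient depends on how fast $k$ grows.

We answer both questions. Write $\alpha\equiv1-1/d$. For every customer distribution with bounded support,
$$
n^{-\alpha}\Delta_k(\mathcal X_n)\longrightarrow\gamma_d\int f^{\alpha}\quad\text{almost surely}, \tag{1.3}
$$
whenever $k\to\infty$ and $k=o(n^{1/d})$. Here $f$ is the density of the absolutely continuous part of the distribution.

The result has three features worth noting. First, a single constant serves the whole range of capacities and every position of the depot. Second, the density may be discontinuous, the distribution may have a singular part, and $o(n)$ customers may be relocated adversarially. Third, the constant is new. It lies strictly between zero and the travelling salesman constant, and $0.176<\gamma_2<0.565$. We do not obtain its exact value or a rate of convergence.

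Section 2 reviews earlier work. Section 3 defines $\gamma_d$ and states the limit theorems. Section 4 compares $\gamma_d$ with the travelling salesman constant, and Section 5 gives numerical bounds in the plane. All proofs are in Section 6.

## 2. Related Literature

Beardwood, Halton and Hammersley (1959: BHH, hereafter) proved that the shortest tour through $\mathcal X_n$ has length $(\beta_d\int f^\alpha+o(1))n^\alpha$ for a constant $\beta_d>0$. Haimovich and Rinnooy Kan (1985) found the first-order behavior of $L_k$ in the plane: the radial cost dominates when $k=o(\sqrt n)$, and the tour length dominates when $k/\sqrt n\to\infty$. Their tour partitioning bound, refined by Altinkemer and Gavish (1990), shows that the excess is at most the length of a shortest tour.

The closest earlier result is that of Rhee (1994). For fixed $k$ and uniform customers in the unit disc, she proved that
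$$
|\Delta_k(\mathcal X_n)-\xi(k)\sqrt n|\le K(k)(n\log n)^{1/3} \tag{2.1}
$$
with overwhelming probability. With $k$ fixed, a route serves a bounded cluster of points. With $k$ growing, it serves a stretch whose length is of order $k$ times the spacing between customers, and the constants in (2.1) give no control. Our theorem covers this case, and it implies that $\xi(k)$ converges as $k\to\infty$.

Bompadre, Dror and Orlin (2007), Mathieu and Zhou (2021), and Nie and Zhou (2024) obtained lower bounds that combine radial and local costs, and used them to bound approximation ratios on random instances. Mathieu and Zhou also showed, for $k=\sqrt n$ and a distant depot, that serving customers along the way brings the excess below $\beta_2\sqrt n$. The same effect is behind the strict inequality in our Theorem 4. Friggstad, Grandoni, Mousavi, Ren and Salavatipour (2026) gave a polynomial-time approximation scheme for the planar problem. These works do not identify a limit for the excess. In our range, the excess is smaller than any fixed multiplicative error in $L_k$.

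Several ingredients of the proof are classical. Poissonization and subadditivity are used as in BHH, Steele (1981) and Yukich (1998). Deducing a law of large numbers from differentiability of a limiting free energy is a standard device in statistical mechanics. Arranging different patterns in layers so that their flows are compatible is the lamination idea of the calculus of variations; see Kohn and Strang (1986). The strip construction in Section 4 is that of BHH and Daganzo (1984).

## 3. The Excess Cost and Its Asymptotic Properties

### 3.1. An Informal Description of the Limit

Consider a full route through $x_1,\dots,x_k$. Summation by parts writes its excess as
$$
\sum_{i=1}^{k-1}\Big\{|x_{i+1}-x_i|-t_i\big(|x_{i+1}|-|x_i|\big)\Big\},\qquad t_i\equiv1-\frac{2i}{k}. \tag{3.1}
$$
Locally the radial direction is almost constant; call it the first coordinate direction. A step $v$ then costs $|v|-t_iv_1$. One may think of $t_i$ as a wind that blows outward when the vehicle is full and inward when it is empty.

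For large $k$ the wind changes slowly. A solution therefore looks locally like a family of long paths, each with a constant wind, and the winds are uniformly distributed on $[-1,1]$ across customers. We define $\gamma_d$ as the least cost per point of such a family. Prices enforce the uniform distribution of winds, and a fee per path makes the paths long.

This description relaxes the routing problem, because it does not require the paths to fit together. The main work is to show that they can be assembled at negligible cost into routes with exactly $k$ customers. Exactness matters: an empty seat costs about $2|x|/k$, which is far more than the spacing $n^{-1/d}$.

### 3.2. The Constant and the Limit Theorems

Fix an integer $q\ge1$. For $j=1,\dots,q$, define
$$
\theta_j\equiv1-\frac{2j-1}{q},\qquad c_j(v)\equiv|v|-\theta_jv_1 .
$$
A *cover* $\mathcal C$ of a finite set is a partition of that set into directed paths, each assigned a class in $\{1,\dots,q\}$. A single point counts as a path. An edge from $x$ to $y$ in class $j$ costs $c_j(y-x)$. Let $c(\mathcal C)$ be the total cost, $\nu(\mathcal C)$ the number of paths, and $N_j(\mathcal C)$ the number of points in class $j$.

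Let $\Pi$ be a Poisson process of unit intensity on $\mathbf R^d$. Define
$$
\gamma_{d,q}\equiv\sup_{\substack{b\ge1,\ p\in\mathbf R^q\\ p_1+\dots+p_q=0}}\ \lim_{\ell\to\infty}\ell^{-d}\,\mathbf E\min_{\mathcal C}\Big\{c(\mathcal C)+b\,\nu(\mathcal C)-\sum_{j=1}^qp_jN_j(\mathcal C)\Big\}, \tag{3.2}
$$
where $\mathcal C$ ranges over covers of $\Pi\cap[0,\ell]^d$. Lemma A2 shows that the limit exists and that the supremum is finite. Set
$$
\gamma_d\equiv\inf_{q\ge1}\gamma_{d,q}.
$$

**Assumption 1:** (i) $X_1,X_2,\dots$ are i.i.d. with a law $\mu$ of bounded support, and $f$ is the density of the absolutely continuous part of $\mu$.

(ii) The customer set $\mathcal Y_n$ consists of $n$ random points in the support of $\mu$, and $\mathbf E\,\#(\mathcal Y_n\triangle\mathcal X_n)=o(n)$.

**Assumption 2:** $k=k_n\to\infty$ and $kn^{-1/d}\to0$.

The leading case of Assumption 1(ii) is $\mathcal Y_n=\mathcal X_n$. In general, the relocated customers may depend on the whole sample.

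**Theorem 1:** *Under Assumptions 1 and 2,*
$$
\mathbf E\Big|n^{-\alpha}\Delta_k(\mathcal Y_n)-\gamma_d\int f^\alpha\Big|\to0 .
$$

For i.i.d. customers, deviations from the limit are exponentially unlikely.

**Theorem 2:** *Under Assumptions 1(i) and 2, for each $\delta>0$ there is $c>0$ such that, for all large $n$,*
$$
\mathbf P\Big\{\Big|n^{-\alpha}\Delta_k(\mathcal X_n)-\gamma_d\int f^\alpha\Big|>\delta\Big\}\le e^{-cn}.
$$
*In particular, (1.3) holds.*

Because $k$ may grow arbitrarily slowly, we also obtain the limit of the fixed-capacity constants.

**Theorem 3:** *The constants in (2.1) satisfy $\xi(k)\to\sqrt\pi\,\gamma_2$ as $k\to\infty$.*

## 4. Comparison with the Travelling Salesman Constant

Let $\zeta$ be a standard exponential variable, and let $U,U'$ be uniform on $[0,1]^{d-1}$, all independent. For $0\le\theta\le1$, define
$$
\psi(\theta)\equiv\inf_{w>0}\Big\{\mathbf E\sqrt{w^{2-2d}\zeta^2+w^2|U-U'|^2}-\theta w^{1-d}\Big\}. \tag{4.1}
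$$
This is the cost per point of sweeping parallel tubes of optimal width with a wind $\theta$ from behind. Let $\omega_d$ be the volume of the unit ball.

**Theorem 4:** *For every $q\ge1$,*
$$
\gamma_d\le\frac1q\sum_{j=1}^q\min\{\beta_d,\psi(|\theta_j|)\}. \tag{4.2}
$$
*Moreover,*
$$
0<\frac{\Gamma(1+1/d)}{2(2\omega_d)^{1/d}}\le\gamma_d\le\int_0^1\min\{\beta_d,\psi(\theta)\}\,d\theta<\beta_d .
$$

Thus the tour partitioning bound overstates the excess by a constant factor throughout our range of capacities.

Theorem 4 also shows that neither part of Assumption 2 can be dropped. If $k=1$, the excess is zero. If $kn^{-1/d}\to\infty$, the radial cost is $o(n^\alpha)$, while $L_k$ lies between the tour length and the tour length plus the radial cost. The limit in (1.3) is then $\beta_d\int f^\alpha$.

## 5. Numerical Bounds in the Plane

For $d=2$, the expression in braces in (4.1) equals $(I(w^2)-\theta)/w$, where
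$$
I(x)\equiv\int_0^1\!\int_0^\infty2(1-t)\,e^{-z}\sqrt{z^2+x^2t^2}\,dz\,dt .
$$
Taking $q=8$ in (4.2) leads to the following table. Its entries are verified in Section 6.3.

| $\theta$ | width $w$ | upper bound on $I(w^2)$ | upper bound on $\psi(\theta)$ |
|---|---|---|---|
| $1/8$ | $1.6$ | $1.481$ | $0.8475$ |
| $3/8$ | $1.4$ | $1.333$ | $0.6843$ |
| $5/8$ | $1.2$ | $1.215$ | $0.4917$ |
| $7/8$ | $0.8$ | $1.064$ | $0.2363$ |

**Theorem 5:** $0.176<\gamma_2<0.565$.

The table describes a vehicle that sweeps a wide strip near its turning point and narrower strips near its first and last deliveries. We do not claim that this strategy is optimal.

## 6. Proofs

We first outline the argument and then give the lemmas and the proofs of the theorems.

### 6.1. The Roadmap for the Proof of Theorem 1

*Step 1:* Lemma A1 proves (3.1). Lemma A2 studies a version of (3.2) in which the total displacement of each class is also priced. The limit is a concave function of the prices.

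*Step 2:* Lemma A3 approximates $\gamma_{d,q}$ by a mixture of patterns, each belonging to a point where this concave function is differentiable. Lemma A4 shows that the class densities and flows of such a pattern are nearly constant above a certain spatial scale. This scale does not grow with the fee per path.

*Step 3:* Lemma A5 arranges the patterns so that the flow of each class is nearly free of sources and sinks. Kantorovich duality then lets us join the paths cheaply, until they typically contain many more than $k$ points. Lemma A6 cuts these paths at random positions and assembles full routes.

*Step 4:* Lemma A7 couples the customers with homogeneous Poisson processes on small cubes. The upper bound follows from Step 3. The lower bound follows by cutting optimal routes into blocks of nearly constant wind.

### 6.2. Technical Lemmas and the Proof of Theorem 1

Let $\mathrm{TSP}(A)$ be the length of a shortest closed tour through $A$. We use the following known results.

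**(F1)** (Few, 1955.) If $A$ lies in a cube of side $a$, then $\mathrm{TSP}(A)\le C_d\,a\,(\#A)^\alpha$.

**(F2)** (Altinkemer and Gavish, 1990.) $\Delta_k(A)\le\mathrm{TSP}(A\cup\{0\})$.

**(F3)** (BHH.) Under Assumption 1(i), $n^{-\alpha}\mathrm{TSP}(\mathcal X_n)\to\beta_d\int f^\alpha$ almost surely, and hence in mean by (F1).

**(F4)** (Poincaré inequality; Last and Penrose, 2017, Chapter 18.) If adding a point changes a functional of $\Pi\cap B$ by at most $K$, then its variance is at most $K^2\operatorname{vol}B$.

**(F5)** (Kantorovich–Rubinstein duality.) In a metric space, the least total distance of a bijection between $z_1,\dots,z_N$ and $y_1,\dots,y_N$ equals $\sup_\varphi\sum_i\{\varphi(z_i)-\varphi(y_i)\}$, where $\varphi$ ranges over the $1$-Lipschitz functions.

**(F6)** (Rockafellar, 1970, Theorems 23.9 and 25.6.) Consider a finite concave function on an open convex set. A supergradient of its restriction to a subspace extends to a supergradient of the function. Every supergradient at a point is a convex combination of limits of gradients, taken along points of differentiability converging to that point.

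The excess of a route is its length minus $2/k$ times the sum of the norms of its customers.

**Lemma A1:** *The excess of a route through $x_1,\dots,x_s$, $1\le s\le k$, equals*
$$
\sum_{i=1}^{s-1}\Big\{|x_{i+1}-x_i|-t_i\big(|x_{i+1}|-|x_i|\big)\Big\}+2\Big(1-\frac sk\Big)|x_s|. \tag{6.1}
$$
*Every term is nonnegative, and the excess is at least $2(1-s/k)\max_i|x_i|$.*

**Proof:** Since $t_0=1$ and $t_{i-1}-t_i=2/k$,
$$
\sum_{i=1}^{s-1}t_i\big(|x_{i+1}|-|x_i|\big)=t_s|x_s|-|x_1|+\frac2k\sum_{i=1}^s|x_i| .
$$
Together with $1+t_s=2(1-s/k)$, this gives (6.1). The terms are nonnegative because $|t_i|\le1$. The last claim holds because the route has length at least $2\max_i|x_i|$. ∎

In Lemmas A2–A6, $q$ is fixed and $C$ denotes constants that depend only on $d$ and $q$. Each $c_j$ is subadditive, and $|v|/q\le c_j(v)\le2|v|$. In particular, skipping points of a path does not increase its cost.

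For a cover $\mathcal C$, let $\operatorname{len}(\mathcal C)$ be its total Euclidean length, and let $J_j(\mathcal C)\in\mathbf R^d$ be the sum of the edge vectors in class $j$. Put $S(\mathcal C)\equiv(N_j(\mathcal C),J_j(\mathcal C))_{j\le q}$. Let $\mathcal U$ be the open convex set of vectors $\lambda=(p,h)=(p_j,h_j)_{j\le q}$ with $p_j\in\mathbf R$, $h_j\in\mathbf R^d$ and $|h_j|<1/(2q)$. For $\lambda\in\mathcal U$ and $b\ge1$, define
$$
G_b(A;\lambda)\equiv\min_{\mathcal C\text{ covers }A}\{c(\mathcal C)+b\,\nu(\mathcal C)-\lambda\cdot S(\mathcal C)\}.
$$
The contribution of an edge $v$ in class $j$ satisfies
$$
\frac{|v|}{2q}\le c_j(v)-h_j\cdot v\le3|v|. \tag{6.2}
$$
A *box* is a product of bounded intervals.

**Lemma A2:** *As the shortest side of a box $B$ tends to infinity, $G_b(\Pi\cap B;\lambda)/\operatorname{vol}B$ converges in $L^1$ to a constant $\Lambda_b(\lambda)$. As $b\to\infty$, $\Lambda_b$ increases to a concave function $\Lambda$ on $\mathcal U$, and*
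$$
-\max_jp_j\le\Lambda(\lambda)\le C-\max_jp_j. \tag{6.3}
$$

**Proof:** A new point can be added as a path by itself. Deleting a point and its incident edges raises the number of paths by at most one. Hence, by (6.2), adding a point changes $G_b$ by at most $b+\max_j|p_j|$. By (F4), the variance of $G_b(\Pi\cap B;\lambda)$ is $O(\operatorname{vol}B)$.

Also, $G_b$ is subadditive over disjoint sets. Tile all but a vanishing fraction of $B$ by translates of a fixed box. It follows that $\mathbf EG_b(\Pi\cap B;\lambda)/\operatorname{vol}B$ converges to its infimum over all boxes. This proves the first statement.

Each $G_b$ is concave in $\lambda$ and nondecreasing in $b$. The lower bound in (6.3) follows from (6.2). For the upper bound, cover a cube by a single path as in (F1), using the class with the largest $p_j$. ∎

**Lemma A3:** *There is a closed ball $\mathcal K\subset\mathcal U$, centered at a point $(p^*,0)$, with the following property. For every $\varepsilon>0$ there are points $\lambda^1,\dots,\lambda^m\in\mathcal K$ at which $\Lambda$ is differentiable and for which the vectors $\sigma^\tau=(\rho_j^\tau,u_j^\tau)_{j\le q}\equiv-\nabla\Lambda(\lambda^\tau)$ satisfy $|\sigma^\tau|\le C$,*
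$$
\max_j\Big|\frac1m\sum_{\tau=1}^m\rho^\tau_j-\frac1q\Big|\le\varepsilon,
\qquad
\frac1m\sum_{\tau=1}^m\{\Lambda(\lambda^\tau)+\lambda^\tau\cdot\sigma^\tau\}\le\gamma_{d,q}+\varepsilon .
$$

**Proof:** By definition, $\gamma_{d,q}=\sup\{\Lambda(p,0):\sum_jp_j=0\}$. By (6.3) and continuity, the supremum is attained at some $p^*$. Let $\mathcal K\subset\mathcal U$ be a closed ball around $\lambda^*\equiv(p^*,0)$. The gradients of $\Lambda$ are bounded on $\mathcal K$.

Adding $t$ to every $p_j$ lowers $\Lambda$ by $t$. Hence $p^*$ maximizes $\Lambda(p,0)+q^{-1}\sum_jp_j$ over all of $\mathbf R^q$. By (F6), $\Lambda$ has a supergradient $-\sigma^*$ at $\lambda^*$ such that all $p$-coordinates of $\sigma^*$ equal $1/q$. Then
$$
\Lambda(\lambda^*)+\lambda^*\cdot\sigma^*=\gamma_{d,q}.
$$
By (F6) again, $\sigma^*$ is approximated arbitrarily well by convex combinations of values of $-\nabla\Lambda$ at points arbitrarily close to $\lambda^*$. Approximate the weights by rationals, and repeat points to make the weights equal. ∎

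For $a\ge1$, consider the grid of cubes $D$ of side $a$ with corners in $a\mathbf Z^d$. Call an edge *crossing* if its endpoints lie in different cubes. Deleting the crossing edges of a cover $\mathcal C$ leaves a cover $\mathcal C_D$ of the points in each cube $D$. Let $\operatorname{cr}(\mathcal C)$ be the total length of the crossing edges.

**Lemma A4:** *Suppose that $\Lambda$ is differentiable at $\lambda\in\mathcal K$. Put $\sigma\equiv-\nabla\Lambda(\lambda)$, and let $0<\varepsilon<1$. There are $a_0$ and $b_0$ such that the following holds for all $a\ge a_0$ and $b\ge b_0$. If $B$ is a box made of grid cubes whose shortest side is large enough, depending on $b$, then a minimizer $\mathcal C$ for $G_b(\Pi\cap B;\lambda)$ satisfies*
$$
\mathbf E[\operatorname{len}(\mathcal C)+b\,\nu(\mathcal C)]\le C\operatorname{vol}B, \tag{6.4}
$$
$$
\mathbf E\Big[\operatorname{cr}(\mathcal C)+\sum_{D\subset B}|S(\mathcal C_D)-\sigma a^d|\Big]\le C\varepsilon\operatorname{vol}B, \tag{6.5}
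$$
$$
\mathbf E\,c(\mathcal C)\le\{\Lambda(\lambda)+\lambda\cdot\sigma+C\varepsilon\}\operatorname{vol}B. \tag{6.6}
$$

**Proof:** Let $\mathbf e_l$ denote the coordinate vectors of $\mathbf R^{q(d+1)}$. By differentiability, choose $0<\delta<1$ such that $\lambda\pm\delta\mathbf e_l\in\mathcal U$ and
$$
\Lambda(\lambda)-\Lambda(\lambda\pm\delta\mathbf e_l)\le\pm\delta\sigma_l+\eta\quad\text{for all }l,\qquad\text{where }\eta\equiv\varepsilon\delta. \tag{6.7}
$$
By Lemma A2, we can choose $b_0$ and then $a_0$ so that, for $a\ge a_0$,
$$
\mathbf E|G_{b_0}(\Pi\cap D;\lambda')-\Lambda(\lambda')a^d|\le\eta a^d \tag{6.8}
$$
for $\lambda'=\lambda$ and for each $\lambda'=\lambda\pm\delta\mathbf e_l$. Given $b\ge b_0$, take $B$ so large that
$$
\mathbf EG_b(\Pi\cap B;\lambda)\le(\Lambda(\lambda)+\eta)\operatorname{vol}B. \tag{6.9}
$$
Then (6.4) follows from (6.2) and (6.3).

Let $X$ be the number of crossing edges. Such an edge either is longer than $\sqrt a$ or starts within distance $\sqrt a$ of a grid face. Each point starts at most one edge, so (6.4) gives $\mathbf EX\le Ca^{-1/2}\operatorname{vol}B$. We enlarge $a_0$, independently of $b$, so that $b_0\mathbf EX\le\eta\operatorname{vol}B$.

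Set $H_D\equiv c(\mathcal C_D)+b_0\nu(\mathcal C_D)-\lambda\cdot S(\mathcal C_D)$. Since $\sum_D\nu(\mathcal C_D)=\nu(\mathcal C)+X$, (6.2) yields
$$
\sum_DH_D+\frac{\operatorname{cr}(\mathcal C)}{2q}\le G_b(\Pi\cap B;\lambda)+b_0X .
$$
On the other hand, $H_D\ge G_{b_0}(\Pi\cap D;\lambda)$. By (6.8), the negative part of $H_D-\Lambda(\lambda)a^d$ therefore has mean at most $\eta a^d$. Using (6.9), we obtain
$$
\mathbf E\sum_D\big(H_D-\Lambda(\lambda)a^d\big)^++\frac{\mathbf E\operatorname{cr}(\mathcal C)}{2q}\le3\eta\operatorname{vol}B. \tag{6.10}
$$

Next, $H_D\mp\delta S_l(\mathcal C_D)\ge G_{b_0}(\Pi\cap D;\lambda\pm\delta\mathbf e_l)$. Together with (6.7), this gives
$$
\begin{aligned}
\pm\delta\{S_l(\mathcal C_D)-\sigma_la^d\}\le{}&\big(H_D-\Lambda(\lambda)a^d\big)^++\eta a^d\\
&+\big|G_{b_0}(\Pi\cap D;\lambda\pm\delta\mathbf e_l)-\Lambda(\lambda\pm\delta\mathbf e_l)a^d\big| .
\end{aligned}
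$$
By (6.8) and (6.10), $\mathbf E\sum_D|S_l(\mathcal C_D)-\sigma_la^d|\le6\varepsilon\operatorname{vol}B$ for each $l$. This and (6.10) prove (6.5).

Finally, $c(\mathcal C)\le G_b(\Pi\cap B;\lambda)+\lambda\cdot S(\mathcal C)$ and $|S(\mathcal C)-\sum_DS(\mathcal C_D)|\le\operatorname{cr}(\mathcal C)$. Hence (6.6) follows from (6.5) and (6.9). ∎

The next lemma joins these paths into much longer ones. We call the first coordinate *vertical* and the others *horizontal*.

**Lemma A5:** *For every $0<\varepsilon<1$ there is $W>0$ with the following property. Suppose that $k\to\infty$ and $\ell/k\to\infty$, with $\ell$ a multiple of $W$. Then, eventually, $\Pi\cap[0,\ell]^d$ has a cover $\mathcal C^*$ such that*
$$
\mathbf E\,c(\mathcal C^*)\le(\gamma_{d,q}+C\sqrt\varepsilon)\ell^d,\qquad
\mathbf E\,\nu(\mathcal C^*)\le C\varepsilon\ell^d/k, \tag{6.11}
$$
$$
\mathbf E\sum_{j=1}^q\sum_Q|N_j(Q)-W^d/q|\le C\varepsilon\ell^d. \tag{6.12}
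$$
*Here $Q$ ranges over the grid cubes of side $W$ in $[0,\ell]^d$, and $N_j(Q)$ counts the points of class $j$ in $Q$.*

**Proof:** *Arranging the patterns.* Take $\lambda^1,\dots,\lambda^m$ from Lemma A3. Obtain $\bar\lambda^\tau\in\mathcal K$ from $\lambda^\tau$ by negating the horizontal part of every $h_j$. Negating the horizontal coordinates preserves each $c_j$ and the law of $\Pi$. Hence $\Lambda$ is differentiable at $\bar\lambda^\tau$. In passing from $\lambda^\tau$ to $\bar\lambda^\tau$, the horizontal parts of the flows $u_j^\tau$ change sign. The densities $\rho_j^\tau$, the vertical parts of the flows, and the value of $\Lambda+\lambda\cdot\sigma$ stay the same.

Choose $a$ large enough for Lemma A4 at all these $2m$ points. Put $R\equiv a/\varepsilon$ and $M\equiv\lceil1/\varepsilon\rceil$. Then choose $b\ge R/\varepsilon$, and finally a multiple $w$ of $a$, both large enough for Lemma A4. Set $W\equiv2mMw$.

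Partition $[0,\ell]^d$ into boxes of height $w$ and horizontal sides $Mw$, indexed in the natural way by $z\in\mathbf Z^d$. For the box $z$, choose $\tau$ congruent to $z_2$ modulo $m$. Use a minimizer for $G_b(\,\cdot\,;\lambda^\tau)$ in this box if $z_1$ is even, and one for $G_b(\,\cdot\,;\bar\lambda^\tau)$ if $z_1$ is odd. Let $\mathcal C$ be the union of these covers.

Each cube of side $W$ contains all values of $\tau$ equally often. By Lemmas A3 and A4, $\mathcal C$ satisfies (6.12), and $\mathbf E\,c(\mathcal C)\le(\gamma_{d,q}+C\varepsilon)\ell^d$. The rest of the construction does not change the class of any point.

*Matching ends to starts.* Fix a class $j$. Let $T_j$ be the least cost of a bijection from the last points to the first points of its paths, in the metric $\min\{|x-y|,k\}$. We claim that, eventually,
$$
\mathbf ET_j\le C\varepsilon\ell^d. \tag{6.13}
$$

Let $\varphi:\mathbf R^d\to\mathbf R$ be $1$-Lipschitz in this metric. Let $\varphi_R$ be its convolution with a standard mollifier of radius $R$. Then $|\varphi-\varphi_R|\le R$, $|\nabla\varphi_R|\le1$ and $|\nabla^2\varphi_R|\le C/R$. Also, the oscillation of $\varphi_R$ is at most $k$. Telescoping along the paths of class $j$ gives
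$$
\sum_{\text{paths}}\{\varphi(\text{last})-\varphi(\text{first})\}
\le2R\,\nu(\mathcal C)+\sum_{\text{edges }(x,y)}\{\varphi_R(y)-\varphi_R(x)\}.
$$
Crossing edges contribute at most $\operatorname{cr}(\mathcal C)$. For an edge inside a cube $D$ of side $a$, replace $\nabla\varphi_R$ by its average over $D$. The error is at most $C(a/R)|y-x|$.

Let $u_j(x)$ be the flow of class $j$ for the pattern used in the box containing $x$, and write $u_j(D)$ for its value on $D$. The right-hand side above is at most
$$
2R\,\nu(\mathcal C)+\operatorname{cr}(\mathcal C)+C\varepsilon\operatorname{len}(\mathcal C)
+\sum_D|J_j(\mathcal C_D)-u_j(D)a^d|
+\int_{[0,\ell]^d}u_j\cdot\nabla\varphi_R .
$$
The first four terms do not depend on $\varphi$. By (6.4) and (6.5), their total mean is at most $C\varepsilon\ell^d$.

It remains to bound the integral. The vertical part of $u_j$ is constant along vertical lines, so it contributes at most $Ck\ell^{d-1}=o(\ell^d)$. For the horizontal part, pair each box $B$ having even $z_1$ with the box above it. The two horizontal flows are opposite, say $v$ and $-v$. The pair contributes
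$$
\int_Bv\cdot\nabla g,\qquad g(x)\equiv\varphi_R(x)-\varphi_R(x_1+w,x_2,\dots,x_d).
$$
We have $|g|\le w$, and the horizontal sides of $B$ have length $Mw$. Integrating along each horizontal direction bounds the contribution by $C\operatorname{vol}B/M$. These bounds are uniform in $\varphi$, so (F5) gives (6.13).

*Joining the paths.* Add to class $j$ the edges of an optimal bijection that have length less than $k$. Their total cost is at most $2T_j$. The class now consists of at most $T_j/k$ directed paths and at most $\nu(\mathcal C)$ directed cycles, where loops are allowed.

Choose one point on each cycle and order the chosen points by a tour from (F1). Traverse the cycles in this order, starting each at its chosen point and omitting the return to that point. By subadditivity of $c_j$, this merges all cycles into one path at an extra cost of at most $C\ell\,\nu(\mathcal C)^\alpha$. By (6.4) and Jensen's inequality, the mean of this cost is at most $Cb^{-\alpha}\ell^d\le C\sqrt\varepsilon\,\ell^d$.

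Doing this in every class gives a cover $\mathcal C^*$ with $\nu(\mathcal C^*)\le q+\sum_jT_j/k$. Now (6.11) follows from (6.13). ∎

For a $k$-tuple $(x_1,\dots,x_k)$, put $v_i\equiv x_{i+1}-x_i$. Its *length* is $\sum_{i<k}|v_i|$, and its *flat excess* is $\sum_{i<k}\{|v_i|-t_i(v_i)_1\}$.

**Lemma A6:** *Let $0<\varepsilon<1$, $k\to\infty$ and $\ell/k\to\infty$. Let $Z$ be any random subset of $\Pi\cap[0,\ell]^d$ with $\mathbf E\,\#Z\le\varepsilon\ell^d$. Then, eventually, there is a random family of disjoint $k$-tuples in $(\Pi\cap[0,\ell]^d)\setminus Z$ such that:*

*(i) the mean total flat excess is at most $(\gamma_{d,q}+C\sqrt\varepsilon)\ell^d$;*

*(ii) the mean total length is at most $C\ell^d$;*

*(iii) the mean number of unused points is at most $C\sqrt\varepsilon\,\ell^d$.*

**Proof:** Take $W$ from Lemma A5. Use a grid of *cells* whose side is a multiple of $W$ lying in $[\varepsilon k/2,\varepsilon k]$. After discarding a region of volume $o(\ell^d)$, we may assume that $[0,\ell]^d$ is a union of cells. Take the cover $\mathcal C^*$ of Lemma A5 and skip the points of $Z$. The bounds (6.11) and (6.12) remain valid, with a larger $C$.

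*Cutting.* Put $i_j\equiv\lfloor jk/q\rfloor$, $k_j\equiv i_j-i_{j-1}$ and $H\equiv\lceil\varepsilon^{-1/2}\rceil$. Cut each path of class $j$ into *pieces* of $(H+1)k_j$ points, and discard the remainder. In each piece, independently, skip a uniformly distributed number in $\{0,\dots,k_j-1\}$ of initial points. Take the next $Hk_j$ points as $H$ consecutive *segments* of $k_j$ points each.

The remainders contain at most $(H+1)k\,\nu(\mathcal C^*)$ points, and each piece loses a fraction $1/(H+1)$ of its points. Hence at most $C\sqrt\varepsilon\,\ell^d$ points are lost, in mean.

*Counting endpoints.* For a cell $F$, let $Y_j(F)$ count the first points of class-$j$ segments that lie in $F$. Condition on everything except the random cuts. In each piece, all but $k_j$ of the points are first points with probability $1/k_j$, and the others never are. By (6.12) and the preceding paragraph, the conditional means $\bar Y_j(F)$ satisfy
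$$
\mathbf E\sum_F|\bar Y_j(F)-\operatorname{vol}F/k|\le C\sqrt\varepsilon\,\ell^d/k .
$$
Conditionally, $Y_j(F)$ is a sum of independent variables with values in $[0,H]$. Its conditional variance is thus at most $H\bar Y_j(F)$. There are at most $(2\ell/(\varepsilon k))^d$ cells, so the Cauchy–Schwarz inequality gives
$$
\mathbf E\sum_F|Y_j(F)-\bar Y_j(F)|
\le\Big\{H\Big(\frac{2\ell}{\varepsilon k}\Big)^d\frac{\ell^d}{k_j}\Big\}^{1/2}=o(\ell^d/k).
$$
The last step uses $d\ge2$. Therefore, eventually,
$$
\mathbf E\sum_F|Y_j(F)-\operatorname{vol}F/k|\le C\sqrt\varepsilon\,\ell^d/k. \tag{6.14}
$$
The same argument proves (6.14) for the last points of segments.

*Assembling.* In every cell and for each $j<q$, link as many last points of class $j$ as possible to distinct first points of class $j+1$. This forms chains of segments with consecutive classes. A chain containing all $q$ classes has exactly $k$ points. These chains are our $k$-tuples.

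Every other chain has fewer than $k$ points. It also has an unlinked last point in a class $j<q$, or an unlinked first point in a class $j>1$. By (6.14), the mean number of such chains is at most $C\sqrt\varepsilon\,\ell^d/k$. This proves (iii).

*Cost.* Each tuple contains $q-1$ links, each of length at most $\sqrt d\,\varepsilon k$. The links contribute at most $C\varepsilon\ell^d$, in mean, to both the length and the flat excess. The segments have total length at most $q\,c(\mathcal C^*)$. This proves (ii).

Charge the $r$-th edge $v$ of every class-$j$ segment the nonnegative amount $|v|-t_{i_{j-1}+r}v_1$. If the segment is used in a tuple, this is exactly the contribution of that edge to the flat excess. A given edge occupies each position $r$ with conditional probability at most $1/k_j$. The average of $t_{i_{j-1}+r}$ over $1\le r<k_j$ is $1-(i_{j-1}+i_j)/k$, which is within $2/k$ of $\theta_j$. The expected charge of the edge is therefore at most
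$$
c_j(v)+2|v|/k\le(1+2q/k)\,c_j(v).
$$
Summing over the edges and using (6.11) proves (i). ∎

We now pass from the sample to homogeneous Poisson processes. From here on, $C_0$ denotes constants that depend only on $d$ and the support of $\mu$.

**Lemma A7:** *Suppose that Assumption 1 holds, and let $0<\varepsilon<1/2$. There are finitely many disjoint closed cubes $Q_i$ not containing the origin, unit vectors $\mathbf n_i$ parallel to an edge of $Q_i$, and numbers $f_i>0$, with the following properties.*

*(i) For $x,y\in Q_i$, $\big||y|-|x|-\mathbf n_i\cdot(y-x)\big|\le\varepsilon|y-x|$.*

*(ii) $\sum_i\operatorname{vol}Q_i\le C_0$, $\ \sum_if_i\operatorname{vol}Q_i\le2$, and*
$$
\int_{(\cup_iQ_i)^c}f^\alpha\le\varepsilon,\qquad
\Big|\sum_if_i^\alpha\operatorname{vol}Q_i-\int f^\alpha\Big|\le C_0\sqrt\varepsilon .
$$

*(iii) For large $n$, on an extended probability space, there are Poisson processes $\Pi_{n,i}$ on $Q_i$ of intensity $nf_i$ such that*
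$$
\mathbf E\,\#\{\Pi_{n,i}\triangle(\mathcal Y_n\cap Q_i)\}\le2\varepsilon nf_i\operatorname{vol}Q_i .
$$

**Proof:** For $x\ne0$, consider cubes $Q$ centered at $x$ with an edge parallel to $x/|x|$. By Lebesgue's differentiation theorem, for almost every $x$ with $f(x)>0$, all sufficiently small such cubes satisfy
$$
|\mu-f(x)\,\mathrm{Leb}|(Q)\le\varepsilon f(x)\operatorname{vol}Q. \tag{6.15}
$$
Small cubes also have diameter at most one, avoid the origin, and satisfy $\big|y/|y|-x/|x|\big|\le\varepsilon$ for all $y\in Q$. By Vitali's covering theorem, finitely many disjoint cubes of this kind leave at most $\varepsilon$ of $\int f^\alpha$ uncovered. Let $f_i$ and $\mathbf n_i$ be the values of $f(x)$ and $x/|x|$ at their centers.

Integrating the gradient of $|\cdot|$ along a segment gives (i). The cubes lie in a fixed bounded set, and (6.15) gives $\sum_if_i\operatorname{vol}Q_i\le2$. By (6.15) and Hölder's inequality,
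$$
\sum_i\int_{Q_i}|f^\alpha-f_i^\alpha|\le\sum_i\int_{Q_i}|f-f_i|^\alpha
\le\varepsilon^\alpha\sum_if_i^\alpha\operatorname{vol}Q_i\le C_0\sqrt\varepsilon .
$$
This proves (ii).

Let $N$ be an independent Poisson variable with mean $n$. Then $\mathcal X_N$ is a Poisson process with intensity measure $n\mu$. Since $\mathbf E|N-n|\le\sqrt n$, it differs from $\mathcal Y_n$ in $o(n)$ points, in mean. By thinning and superposition, its restriction to $Q_i$ can be turned into a Poisson process of intensity $nf_i$. The mean number of points changed is $n|\mu-f_i\,\mathrm{Leb}|(Q_i)$. Now (iii) follows from (6.15). ∎

**Proof of Theorem 1:** Given $\varepsilon$, take the cubes of Lemma A7 and put $\kappa_i\equiv(nf_i)^{1/d}$. Dilate $Q_i$ by $\kappa_i$, and move it rigidly so that $\mathbf n_i$ becomes the first coordinate vector. Then $\Pi_{n,i}$ becomes a unit-intensity Poisson process on a cube $[0,\ell_i]^d$. We have $\ell_i/k\to\infty$ by Assumption 2, and
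$$
\ell_i^d/\kappa_i=n^\alpha f_i^\alpha\operatorname{vol}Q_i. \tag{6.16}
$$
By (F1) and (F2), $0\le\Delta_k(\mathcal Y_n)\le C_0n^\alpha$.

*Upper bound.* Fix $q$. In this part, $C$ may also depend on the support of $\mu$. Apply Lemma A6 in each rescaled cube, with $2\varepsilon$ in place of $\varepsilon$ and with $Z=\Pi_{n,i}\setminus\mathcal Y_n$. Serve each resulting $k$-tuple by one full route. By Lemma A1 and Lemma A7(i), its excess is at most its flat excess plus $\varepsilon$ times its length. By (6.16), these routes have mean total excess at most
$$
(\gamma_{d,q}+C\sqrt\varepsilon)\,n^\alpha\sum_if_i^\alpha\operatorname{vol}Q_i .
$$

At most $C\sqrt\varepsilon\,n$ customers remain in the cubes, in mean. By (F1), (F2) and Jensen's inequality, they can be served with mean excess at most $(C\varepsilon^{1/4}+o(1))n^\alpha$.

The customers outside the cubes belong to $\mathcal X_n$, except for $o(n)$ of them in mean. Apply (F3) to the part of $\mathcal X_n$ outside the cubes, and (F1) to the exceptions. By (F2) and Lemma A7(ii), these customers can be served with mean excess at most $(\beta_d\varepsilon+o(1))n^\alpha$.

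Add the three bounds, let $\varepsilon\to0$, and take the infimum over $q$. This gives
$$
\limsup_{n\to\infty}n^{-\alpha}\mathbf E\Delta_k(\mathcal Y_n)\le\gamma_d\int f^\alpha. \tag{6.17}
$$

*Lower bound.* Fix $q$, $b\ge1$, and $p$ with $\sum_jp_j=0$. Let $\varepsilon\le1/(2(q+2))$. Choose $\delta>0$ so small that, for every $i$:

- the distance from $Q_i$ to the origin is at least $(q+2)\delta$;
- the part of $Q_i$ within distance $(q+2)\delta$ of its boundary has volume at most $\varepsilon\operatorname{vol}Q_i$.

Consider an optimal family of routes. At most $C_0n^\alpha/\delta$ of them have excess above $\delta$. These serve $O(kn^\alpha)=o(n)$ customers. Call a route *good* if its excess is at most $\delta$ and it serves a customer in one of the cubes. By Lemma A1, a good route has at least $k(q+1)/(q+2)$ customers.

Put $m\equiv\lfloor k/(q+2)\rfloor$. For $j=1,\dots,q$, *block $j$* of a good route consists of its customers in positions $jm+1,\dots,(j+1)m$. The union of the $q$ blocks is the *core* of the route. For large $n$ and $jm\le r\le(j+1)m$,
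$$
\Big|t_r-\frac{q}{q+2}\theta_j\Big|\le\frac{3}{2(q+2)}. \tag{6.18}
$$
In particular, $|t_r|\le1-1/(q+2)$ along the core. By (6.1), the core has length at most $(q+2)\delta$.

Suppose that a core lies in $Q_i$. By Lemma A7(i) and (6.18), the term in (6.1) for an edge $v$ of block $j$ is at least
$$
|v|-\frac{q}{q+2}\theta_j\,\mathbf n_i\cdot v-\frac{2|v|}{q+2}
=\frac q{q+2}\big(|v|-\theta_j\,\mathbf n_i\cdot v\big). \tag{6.19}
$$

We now build a cover $\mathcal C_i$ of $\Pi_{n,i}$. For every core contained in $Q_i$, use block $j$ as a path of class $j$, skipping the points that are not in $\Pi_{n,i}$. Let $R_i$ be the number of points of $\Pi_{n,i}$ still uncovered. Each such point is of one of four kinds:

- it is not in $\mathcal Y_n$;
- it lies on a route with excess above $\delta$;
- it lies on a good route but outside its core;
- it lies within distance $(q+2)\delta$ of $\partial Q_i$.

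Counting these kinds in order gives, for large $n$,
$$
\mathbf E\sum_iR_i\le4\varepsilon n+o(n)+3n/q+2\varepsilon n\le7n/q .
$$
Put the uncovered points of $Q_i$ on a path from (F1). Split this path into $q$ consecutive parts whose sizes differ by at most one, and assign one part to each class. By Hölder's and Jensen's inequalities, the mean cost of these additions, summed over $i$ and measured before rescaling, is at most
$$
C_0\,\mathbf E\sum_i(\operatorname{vol}Q_i)^{1/d}R_i^\alpha\le C_0(n/q)^\alpha .
$$

The cover has $\nu(\mathcal C_i)\le n/m+q=o(n)$ paths. Since all blocks have equal size and $\sum_jp_j=0$,
$$
\Big|\sum_jp_jN_j(\mathcal C_i)\Big|\le\max_j|p_j|\,\big\{q+\#((\mathcal Y_n\cap Q_i)\setminus\Pi_{n,i})\big\}.
$$
Let $G_{n,i}$ be the value of $G_b(\,\cdot\,;(p,0))$ at the rescaled process $\Pi_{n,i}$. Use $\mathcal C_i$ as a competitor in its definition. By (6.19), the preceding bounds and Lemma A7(iii),
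$$
\sum_i\frac{G_{n,i}}{\kappa_i}\le\frac{q+2}{q}\,\Delta_k(\mathcal Y_n)+E_n,
$$
where $E_n\ge0$ and
$$
\limsup_{n\to\infty}n^{-\alpha}\mathbf EE_n\le C_0q^{-\alpha}+C_0\varepsilon\max_j|p_j| .
$$
By Lemma A2 and (6.16), $n^{-\alpha}\sum_iG_{n,i}/\kappa_i$ converges in $L^1$ to $\Lambda_b(p,0)\sum_if_i^\alpha\operatorname{vol}Q_i$.

Let $\varepsilon\to0$, and then take the supremum over $b$ and $p$. Since $\gamma_{d,q}\ge\gamma_d$ and $\Delta_k(\mathcal Y_n)\le C_0n^\alpha$, we obtain
$$
\limsup_{n\to\infty}\mathbf E\Big(\gamma_d\int f^\alpha-n^{-\alpha}\Delta_k(\mathcal Y_n)\Big)^+\le C_0q^{-\alpha}.
$$
As $q$ is arbitrary, the left-hand side is zero. Together with (6.17), this proves the theorem. ∎

### 6.3. Proofs of Other Theorems

**Proof of Theorem 2:** We use the coupling inequality of Marton (1986); see Boucheron, Lugosi and Massart (2013, Chapter 8). If $\mu^n(A)>0$, there is a coupling of $X\sim\mu^n$ and $Y\sim\mu^n(\,\cdot\mid A)$ such that
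$$
\mathbf E\,\#\{i:X_i\ne Y_i\}\le\Big\{\frac n2\log\frac1{\mu^n(A)}\Big\}^{1/2}.
$$
Let $A_n$ be the deviation event in the theorem. If the asserted bound fails, then $\mu^n(A_n)=e^{-o(n)}$ along a subsequence. Along that subsequence, let $\mathcal Y_n$ be the coupled sample conditioned on $A_n$. For all other $n$, let $\mathcal Y_n=\mathcal X_n$.

Then Assumption 1(ii) holds. Yet along the subsequence, $n^{-\alpha}\Delta_k(\mathcal Y_n)$ almost surely differs from $\gamma_d\int f^\alpha$ by more than $\delta$. This contradicts Theorem 1. Almost sure convergence follows from the Borel–Cantelli lemma. ∎

**Proof of Theorem 3:** By (2.1), there is an increasing sequence $n_k\ge k^3$ such that
$$
\mathbf P\big\{|n_k^{-1/2}\Delta_k(\mathcal X_{n_k})-\xi(k)|\le1/k\big\}\ge1/2 .
$$
Use capacity $k$ for $n_k\le n<n_{k+1}$. This choice satisfies Assumption 2. For the uniform law on the unit disc, $\int f^{1/2}=\sqrt\pi$, so the claim follows from Theorem 1. ∎

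**Proof of Theorem 4:** *Upper bounds.* Fix $q$, $b$, $p$ and a class $j$. We cover $\Pi\cap[0,\ell]^d$ using only class $j$, in two ways.

First, delete one edge from a shortest tour. The wind terms telescope, so the cost is at most the tour length plus $\ell$. By (F3), $\Lambda_b(p,0)\le\beta_d-p_j$.

Second, divide the cube into vertical tubes whose cross-sections are cubes of side $w$. In each tube, visit the points in increasing vertical order if $\theta_j\ge0$, and in decreasing order otherwise. The vertical coordinates form a Poisson process of rate $w^{d-1}$, and the horizontal positions are independent and uniform. The limiting cost per point is therefore the expression in braces in (4.1) with $\theta=|\theta_j|$. There are only $O(\ell^{d-1})$ paths, so $\Lambda_b(p,0)\le\psi(|\theta_j|)-p_j$.

Average the smaller of these two bounds over $j$. The prices cancel when $\sum_jp_j=0$, which proves (4.2). Since $\psi$ is monotone, the sums in (4.2) converge to the stated integral as $q\to\infty$. Finally,
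$$
\psi(\theta)\le(1-\theta)w^{1-d}+w\sqrt d\quad\text{for every }w>0.
$$
Hence $\psi(\theta)\to0$ as $\theta\to1$, and the integral is strictly less than $\beta_d$.

*Lower bound.* Put $a_j\equiv1-|\theta_j|$. Charge each point the cost of its outgoing edge, or the fee $b$ if it ends a path. A point of class $j$ whose nearest neighbor in $\Pi$ is at distance $R$ is charged at least $\min\{a_jR,b\}$.

For a typical point of $\Pi$, $R$ has the law of $r(V)$, where $V$ is uniform on $(0,1)$ and $r(v)\equiv(\omega_d^{-1}\log(1/v))^{1/d}$. Taking expectations by Mecke's formula and letting $b\to\infty$, we get
$$
\Lambda(p,0)\ge\mathbf E\min_j\{a_jr(V)-p_j\}.
$$
The function $g(a)\equiv\int_0^ar(v)\,dv$ is increasing and concave. Therefore
$$
ar(V)-g(a)\ge Vr(V)-g(V)\quad\text{for all }a\in[0,1].
$$
Take $p_j=g(a_j)-\bar g$, where $\bar g\equiv q^{-1}\sum_jg(a_j)$. The function $\theta\mapsto g(1-|\theta|)$ is concave, and the $\theta_j$ are the midpoints of $q$ equal subintervals of $[-1,1]$. Jensen's inequality thus gives $\bar g\ge\mathbf Eg(V)$. It follows that, for every $q$,
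$$
\gamma_{d,q}\ge\mathbf E[Vr(V)]=\frac{\Gamma(1+1/d)}{2(2\omega_d)^{1/d}}.\qquad∎
$$

**Proof of Theorem 5:** For $d=2$, the lower bound of Theorem 4 equals $1/(4\sqrt2)>0.176$.

For the upper bound, we verify the table in Section 5. We have
$$
\int_0^\infty e^{-z}\sqrt{z^2+a^2}\,dz=\frac{\pi a}{2}\{\mathbf H_1(a)-Y_1(a)\},
$$
where $\mathbf H_1$ is the Struve function and $Y_1$ is the Bessel function of the second kind (Abramowitz and Stegun, 1964, Chapters 9 and 12). Put $a=xt$ and integrate their series term by term against $2(1-t)\,dt$. This gives
$$
I(x)=1+\sum_{r\ge0}(-1)^r\left\{
\frac{x^{2r+2}\,(\log(2/x)+\eta_r)}{4^r\,r!\,(r+1)!\,(2r+3)(2r+4)}
+\frac{2x^{2r+3}}{(2r+1)!!\,(2r+3)!!\,(2r+4)(2r+5)}\right\},
$$
where, with Euler's constant $\gamma_{\mathrm E}$,
$$
\eta_r\equiv\sum_{i=1}^r\frac1i+\frac1{2r+2}+\frac1{2r+3}+\frac1{2r+4}-\gamma_{\mathrm E}.
$$
At $x=2.56,\ 1.96,\ 1.44,\ 0.64$, truncation after $r=4$ gives, to four decimal places,
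$$
1.4808,\qquad1.3324,\qquad1.2143,\qquad1.0633 .
$$
In each case the remaining terms have absolute sum below $2\times10^{-5}$. This proves the bounds in the table. By (4.2) with $q=8$,
$$
\gamma_2\le\tfrac14(0.8475+0.6843+0.4917+0.2363)<0.565.\qquad∎
$$

## References

Abramowitz, M. and I. A. Stegun (1964). *Handbook of Mathematical Functions*. National Bureau of Standards.

Altinkemer, K. and B. Gavish (1990). Heuristics for delivery problems with constant error guarantees. *Transportation Science* 24, 294–297.

Beardwood, J., J. H. Halton and J. M. Hammersley (1959). The shortest path through many points. *Proceedings of the Cambridge Philosophical Society* 55, 299–327.

Bompadre, A., M. Dror and J. B. Orlin (2007). Probabilistic analysis of unit-demand vehicle routeing problems. *Journal of Applied Probability* 44, 259–278.

Boucheron, S., G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

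Daganzo, C. F. (1984). The distance traveled to visit $N$ points with a maximum of $C$ stops per vehicle: an analytic model and an application. *Transportation Science* 18, 331–350.

Few, L. (1955). The shortest path and the shortest road through $n$ points. *Mathematika* 2, 141–144.

Friggstad, Z., F. Grandoni, R. Mousavi, K. Ren and M. R. Salavatipour (2026). A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018.

Haimovich, M. and A. H. G. Rinnooy Kan (1985). Bounds and heuristics for capacitated routing problems. *Mathematics of Operations Research* 10, 527–542.

Kohn, R. V. and G. Strang (1986). Optimal design and relaxation of variational problems, I–III. *Communications on Pure and Applied Mathematics* 39.

Last, G. and M. Penrose (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Marton, K. (1986). A simple proof of the blowing-up lemma. *IEEE Transactions on Information Theory* 32, 445–446.

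Mathieu, C. and H. Zhou (2021). Probabilistic analysis of Euclidean capacitated vehicle routing. arXiv:2109.06958.

Nie, Z. and H. Zhou (2024). Euclidean capacitated vehicle routing in the random setting: a 1.55-approximation algorithm. *ESA 2024*; arXiv:2304.11281.

Rhee, W. T. (1994). Probabilistic analysis of a capacitated vehicle routing problem II. *Annals of Applied Probability* 4, 741–764.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Steele, J. M. (1981). Subadditive Euclidean functionals and nonlinear growth in geometric probability. *Annals of Probability* 9, 365–376.

Yukich, J. E. (1998). *Probability Theory of Classical Euclidean Optimization Problems*. Lecture Notes in Mathematics 1675, Springer.
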